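\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks,unicode]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spanop}{span}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[The Rademacher quotient of $L^1$]{An elementary proof that the Rademacher quotient of $L^1$ embeds into $L^1$}
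\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nasseri \cite{Nas26} showed that the quotient of $L^1(0,1)$ by the closed span of the Rademacher functions is isomorphic to a subspace of $L^1(0,1)$.
We give a short proof of his theorem, for the same embedding.
Hypercontractivity, tail estimates, truncation and interpolation are all avoided; the probabilistic input is the independence of complementary sets of coordinates.
The constant in the main inequality drops from about $10^{14}$ to $46$.
\end{abstract}
\maketitle

\section*{Introduction and main result}
Whether a quotient of $L^1$ by a reflexive subspace embeds into $L^1$ depends on how the subspace is placed.
Gonz\'alez and Mart\'inez-Abej\'on gave an example in which it does not, and left open the case of the Rademacher span \cite[Proposition~1 and p.~140]{GM97}.
Nasseri \cite{Nas26} settled that case by exhibiting an embedding.
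The purpose of this note is to prove his theorem by elementary means.

Scalars are real.
Give $\Delta\coloneqq\{-1,1\}^{\N}$ the uniform product probability $\Prob$, write $r_j(x)\coloneqq x_j$, and consider the closed subspaces
\[
 R\coloneqq\overline{\spanop}\{r_j:j\geq1\},\qquad
 \A\coloneqq\mathbb R\one+R
\]
of $L^1(\Prob)$.
From three independent points $x,y,\sigma\in\Delta$ with law $\Prob$, form $z$ and $w$ by
\begin{equation}\label{eq:swaps}
 (z_j,w_j)\coloneqq
 \begin{cases}
 (x_j,y_j),&\sigma_j=1,\\
 (y_j,x_j),&\sigma_j=-1,
 \end{cases}
\end{equation}
and put
\begin{equation}\label{eq:D}
 Df(x,y,\sigma)\coloneqq f(x)+f(y)-f(z)-f(w).
\end{equation}
For each $\sigma$ the map $(x,y)\mapsto(z,w)$ preserves $\Prob\otimes\Prob$, so $D$ is an operator from $L^1(\Prob)$ to $L^1(\Prob^{\otimes3})$ of norm at most $4$.
It vanishes on $\A$, because it vanishes on constants and $x_j+y_j=z_j+w_j$.

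The expression \eqref{eq:D} originates in property testing.
Dinur and Golubev \cite{DG19} suggested it as a test for direct sums, and the test was analysed by Bogdanov and Prakriya \cite{BP21} and by Westover, Yu and Zheng \cite{WYZ25}.
Those analyses concern the Hamming distance, and both rely on hypercontractivity.
The $L^1$ statement below is the embedding theorem of \cite{Nas26}, where the value obtained for $C$ exceeds $10^{14}$.

\begin{maintheorem}[The embedding]\label{thm:main}
Let $C=46$. Every $f\in L^1(\Prob)$ satisfies
\begin{equation}\label{eq:main}
 C^{-1}\dist_{L^1(\Prob)}(f,\A)
 \leq\norm{Df}_{L^1(\Prob^{\otimes3})}
 \leq4\dist_{L^1(\Prob)}(f,\A).
\end{equation}
In particular $\ker D=\A$.
The formula $J(f+R)\coloneqq(\E f,Df)$ defines an operator
$J:L^1(\Prob)/R\to\mathbb R\oplus_1L^1(\Prob^{\otimes3})$ with
\begin{equation}\label{eq:J}
 \frac1{2C}\norm{f+R}_{L^1/R}\leq\norm{J(f+R)}\leq5\norm{f+R}_{L^1/R},
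\end{equation}
and each of $L^1(\Prob)/R$ and $L^1(\Prob)/\A$ is isomorphic to a subspace of $L^1(0,1)$.
\end{maintheorem}

The difficulty lies in the first inequality of \eqref{eq:main}.
The proof in \cite{Nas26} applies Bonami's hypercontractive inequality twice, to get an $L^{5/4}$ estimate and a tail estimate, and joins the two by truncation and interpolation.
Our proof has two steps, both on a finite cube.
Subsections~\ref{sec:finite} and~\ref{sec:khintchine} establish
\[
 \E\abs{fh}\leq4\norm f_1\norm h_2+2\norm{Df}_1\norm h_\infty
\]
for arbitrary $f$ and $h$, using only independence and the Cauchy--Schwarz inequality.
Subsection~\ref{sec:distance} applies this with $h$ a smoothed version of a functional that norms $f$ modulo the affine functions.
Subsection~\ref{sec:infinite} then finishes the proof by density.

The operators $D$ and $J$, the normalization by a best approximant, and the concluding deductions in Subsection~\ref{sec:infinite} are taken from \cite{Nas26}.
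So is the general plan of combining a bound on large values with the spectral gap of the noise operator.
Our first step is a discrete relative of Fernique's argument \cite{Fer70}, which bounds a Gaussian vector $X$ by using the independence of $X+Y$ and $X-Y$ for an independent copy $Y$.
On the cube, $x+y$ and $x-y$ become independent once one conditions on the set where $x$ and $y$ agree.
The repeated doubling in the second step is in the spirit of Hyers's stability argument \cite{Hy41}.
No result of these papers is used in the proof.

\section{The Rademacher quotient inside \texorpdfstring{$L^1$}{L1}}
\subsection{Finite cubes and the midpoint defect}\label{sec:finite}

Fix $n\geq1$ and write
\[
 [n]\coloneqq\{1,\ldots,n\},\qquad
 \Delta_n\coloneqq\{-1,1\}^n,\qquad
 \A_n\coloneqq\spanop\{\one,r_1,\ldots,r_n\}.
\]
Until Subsection~\ref{sec:infinite}, the points $x,y,\sigma$ are independent and uniform in $\Delta_n$, and all norms refer to uniform probability measures.
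A subscript on $\E$ means that only the indicated variable is averaged.
Formulas \eqref{eq:swaps} and \eqref{eq:D} define an operator $D_n$ on functions $f:\Delta_n\to\mathbb R$, and $D_n$ vanishes on $\A_n$.

For $A\subseteq[n]$, let $E_Af$ be the average of $f$ over the coordinates outside $A$, that is, its conditional expectation given the coordinates in $A$.
The usual noise operator with parameter $1/2$ (see \cite[Chapter~2]{OD14}) is
\[
 T\coloneqq2^{-n}\sum_{A\subseteq[n]}E_A.
\]
As an average of conditional expectations, $T$ is self-adjoint, preserves means, and does not increase the supremum norm.
The Walsh functions $r_S\coloneqq\prod_{j\in S}r_j$, $S\subseteq[n]$, form an orthonormal basis.
Since $E_Ar_S$ equals $r_S$ if $S\subseteq A$ and $0$ otherwise, $Tr_S=2^{-|S|}r_S$.
A function orthogonal to $\A_n$ involves only sets with $|S|\geq2$, so
\begin{equation}\label{eq:gap}
 \norm{T^mg}_2\leq4^{-m}\norm g_2\qquad(g\perp\A_n,\ m\geq1).
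\end{equation}

Let $A(x,y)\coloneqq\{j\in[n]:x_j=y_j\}$, and define
\begin{equation}\label{eq:G}
 Mf(x,y)\coloneqq(E_{A(x,y)}f)(x),\qquad
 Gf(x,y)\coloneqq f(x)+f(y)-2Mf(x,y).
\end{equation}
We call $Gf$ the \emph{midpoint defect}, since $Mf(x,y)$ is the value at $(x+y)/2$ of the multilinear extension of $f$.

\begin{lemma}[Three averages]\label{lem:averages}
For every $f:\Delta_n\to\mathbb R$:
\begin{enumerate}
\item $Gf=\E_\sigma D_nf$; hence $\norm{Gf}_1\leq\norm{D_nf}_1$, and $G$ vanishes on $\A_n$.
\item $\E_yGf(x,y)=f(x)-2Tf(x)+\E f$.
\item $\E\abs{Mf(x,y)\,Mf(x,-y)}\leq\norm f_1^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$ and $y$.
On $A(x,y)$ both $z$ and $w$ agree with $x$.
Outside this set $z_j=\sigma_jx_j$ and $w_j=-\sigma_jx_j$.
Therefore $\E_\sigma f(z)=\E_\sigma f(w)=Mf(x,y)$, which gives (i).

For each fixed $x$, the map $y\mapsto A(x,y)$ is a bijection from $\Delta_n$ onto the subsets of $[n]$.
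Thus $\E_yMf(x,y)=Tf(x)$, which gives (ii).

The set $A(x,-y)$ is the complement of $A(x,y)$, so the same bijection yields
\[
 \E\abs{Mf(x,y)\,Mf(x,-y)}
 =2^{-n}\sum_{A\subseteq[n]}\E\abs{(E_Af)(E_{A^c}f)}.
\]
The functions $E_Af$ and $E_{A^c}f$ depend on disjoint sets of coordinates and so are independent.
Each summand therefore equals $\norm{E_Af}_1\norm{E_{A^c}f}_1\leq\norm f_1^2$, which gives (iii).
\end{proof}

\subsection{A Khintchine estimate from complementary coordinates}\label{sec:khintchine}

Part (iii) of the lemma bounds the $L^2$ norm of a geometric mean by the $L^1$ norm of $f$.
This is the only gain of integrability that we need.

\begin{proposition}\label{prop:khintchine}
For all $f,h:\Delta_n\to\mathbb R$,
\begin{equation}\label{eq:khintchine}
 \E\abs{fh}\leq4\norm f_1\norm h_2+2\norm{Gf}_1\norm h_\infty.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:G}, for either choice of sign,
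\[
 \abs{f(x)}\leq2\abs{Mf(x,\pm y)}+\abs{f(\pm y)}+\abs{Gf(x,\pm y)}.
\]
Choose the sign that makes $\abs{Mf(x,\pm y)}$ smaller.
The minimum of two nonnegative numbers is at most their geometric mean, so for all $x$ and $y$,
\begin{align*}
 \abs{f(x)}\leq{}&2\abs{Mf(x,y)\,Mf(x,-y)}^{1/2}\\
 &+\abs{f(y)}+\abs{f(-y)}\\
 &+\abs{Gf(x,y)}+\abs{Gf(x,-y)}.
\end{align*}
Multiply by $\abs{h(x)}$ and average over $x$ and $y$.
The first line contributes at most $2\norm f_1\norm h_2$, by Cauchy--Schwarz and Lemma~\ref{lem:averages}(iii).
The second contributes $2\norm f_1\norm h_1\leq2\norm f_1\norm h_2$, because $x$ and $y$ are independent.
The third contributes at most $2\norm{Gf}_1\norm h_\infty$.
\end{proof}

\subsection{The dimension-free distance estimate}\label{sec:distance}

\begin{theorem}\label{thm:finite}
For all $n\geq1$ and $f:\Delta_n\to\mathbb R$,
\[
 \dist_{L^1}(f,\A_n)\leq46\norm{Gf}_1\leq46\norm{D_nf}_1.
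\]
\end{theorem}
\begin{proof}
The second inequality is Lemma~\ref{lem:averages}(i).
For the first, put $d\coloneqq\dist_{L^1}(f,\A_n)$.
Subtracting from $f$ a nearest point of $\A_n$ changes neither $d$ nor $Gf$, so we may assume that $\norm f_1=d$.
The Hahn--Banach theorem provides $g:\Delta_n\to\mathbb R$ with
\[
 \norm g_\infty\leq1,\qquad g\perp\A_n,\qquad\E[fg]=d.
\]
Set
\[
 h\coloneqq8T^3g,\qquad k\coloneqq g+2Tg+4T^2g,
 \qquad\text{so that}\qquad g=h+(I-2T)k.
\]
Then $\norm h_\infty\leq8$, $\norm k_\infty\leq7$ and $\E k=0$, while \eqref{eq:gap} gives $\norm h_2\leq8\cdot4^{-3}=1/8$.
By the self-adjointness of $T$, Lemma~\ref{lem:averages}(ii), and $\E k=0$,
\[
 d=\E[fh]+\E[(f-2Tf)k]=\E[fh]+\E[Gf(x,y)\,k(x)].
\]
Proposition~\ref{prop:khintchine} bounds the first term on the right by $d/2+16\norm{Gf}_1$.
The second term is at most $7\norm{Gf}_1$.
Hence $d\leq d/2+23\norm{Gf}_1$, as required.
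\end{proof}

\subsection{The countable cube and the embedding}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $f\in L^1(\Prob)$ depends only on the first $n$ coordinates.
Then $\norm{Df}_1=\norm{D_nf}_1$.
As $\A_n\subseteq\A$, Theorem~\ref{thm:finite} gives
\[
 \dist(f,\A)\leq46\norm{Df}_1.
\]
Both sides are continuous on $L^1(\Prob)$, and functions of finitely many coordinates are dense, so this inequality holds for every $f$.
In the other direction, $\norm{Df}_1=\norm{D(f-a)}_1\leq4\norm{f-a}_1$ for all $a\in\A$.
This proves \eqref{eq:main}.
Since $\A$ is closed, $\ker D=\A$, and $f+\A\mapsto Df$ embeds $L^1(\Prob)/\A$ into $L^1(\Prob^{\otimes3})$.

The operator $f\mapsto(\E f,Df)$ has norm at most $5$ and vanishes on $R$.
It therefore induces $J$, with the upper bound in \eqref{eq:J}.
If $a\in\A$, then $a-(\E a)\one\in R$, whence
\[
 \dist(f,R)\leq\norm{f-a}_1+\abs{\E a}\leq2\norm{f-a}_1+\abs{\E f}.
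\]
Taking the infimum over $a$ and using \eqref{eq:main}, we get
\[
 \dist(f,R)\leq2C\norm{Df}_1+\abs{\E f}\leq2C\norm{J(f+R)},
\]
which is the lower bound in \eqref{eq:J}.

Finally, $(\Delta^3,\Prob^{\otimes3})$ is a countable product of fair signs, so binary expansion identifies $L^1(\Prob^{\otimes3})$ isometrically with $L^1(0,1)$.
The space $\mathbb R\oplus_1L^1(0,1)$ embeds isometrically into $L^1(0,1)$: send $(c,u)$ to the function equal to $2c$ on $(0,\frac12)$ and to $2u(2t-1)$ at $t\in(\frac12,1)$.
Thus both quotients embed into $L^1(0,1)$.
\end{proof}

Binary expansion also identifies $L^1(\Prob)$ with $L^1(0,1)$ and takes the $r_j$ to the classical Rademacher functions.
Theorem~\ref{thm:main} therefore applies to the quotient considered in \cite{GM97}.

\subsection{Remarks on the constants}

\begin{remark}
Taking $h=f\in\A_n$ in \eqref{eq:khintchine} gives $\norm f_2\leq4\norm f_1$.
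So Khintchine's $L^1$--$L^2$ inequality is a by-product of the argument, and \eqref{eq:khintchine} extends it to all functions, with an error measured by the defect.
\end{remark}

\begin{remark}
With $h=(2T)^mg$ in the proof of Theorem~\ref{thm:finite}, the coefficient of $d$ on the right becomes $4\cdot2^{-m}$.
We took the first $m$ for which this is less than $1$, and we do not claim that $46$ is sharp.
The example $f=r_1r_2$ in \cite[Subsection~1.6]{Nas26} shows that $C$ cannot be smaller than $2$.
\end{remark}

\begin{remark}
In \cite[Section~2]{Nas26} the embedding is applied to prove that the weak Calkin algebra of $L^1/R$ is uniformly incompressible.
We do not reprove that application.
It uses the embedding theorem only through \eqref{eq:J}, so the factor $40C$ in its lower bound may now be taken to be $1840$.
\end{remark}

\end{document}
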